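\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\aug}{aug}

\begin{document}

\title[Partitions whose dimension lies in a fixed residue class]{On partitions whose dimension lies in a fixed residue class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the irreducible representations of the symmetric group $S_n$ whose dimension lies in a given residue class modulo a prime power. Even modulo $4$, this count was known only for special $n$. We give a linear recurrence along the digits of $n$ which holds for every $n$ and can be evaluated in time polynomial in $n$. Modulo $4$, we use odd-indexed and even-indexed odd parts to evaluate a signed sum left open by Khanna. We also show that the difference between the classes $1$ and $3$ has square-root cancellation, that the exponent $1/2$ is best possible, and that this difference is not a $2$-regular sequence.
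\end{abstract}

\maketitle

\section{Introduction and Notation}

A partition of $n$ is a weakly decreasing sequence $\lambda=(\lambda_1,\lambda_2,\dots)$ of non-negative integers with sum $|\lambda|=n$. Its conjugate is denoted by $\lambda'$. The dimension $f^\lambda$ is the number of standard Young tableaux of shape $\lambda$, which is the degree of the corresponding irreducible character of $S_n$. For a modulus $P$, let $a(r,P,n)$ be the number of partitions of $n$ with $f^\lambda\equiv r\pmod P$.

Macdonald \cite{Mac} counted the dimensions prime to a given prime $p$, and Olsson \cite{Ols} counted those with a given $p$-adic valuation. Fong \cite{Fong} treated the dimensions congruent to $\pm r$ modulo $p$. Individual residue classes are harder. Khanna \cite{Kh1,Kh2} solved the case $P=4$ for special $n$, and left open the problems of general $n$, of higher powers of $2$, and of odd prime powers. We answer these in the sense customary in enumeration \cite{Pak}, by a formula that can be evaluated in polynomial time.

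\begin{theorem}\label{main}
Fix a prime power $P=p^e$. For every $n$ and $r$, the number $a(r,P,n)$ is determined by the linear recurrence \eqref{rec}, which makes one step for each base $p$ digit of $n$. A truncation of this recurrence computes $a(r,P,n)$ in time polynomial in $n$.
\end{theorem}

For the modulus $4$ we write
\[a(n)=a(1,4,n)+a(3,4,n),\qquad \delta(n)=a(1,4,n)-a(3,4,n).\]
If $n=N_1+\dots+N_s$ is a sum of distinct powers of $2$, then $a(n)=N_1\cdots N_s$ by \cite{Mac}. This can be as large as $n^{(1/2+o(1))\log_2n}$, so even listing the partitions of odd dimension takes more than polynomial time. In many new cases $\delta(n)$ has a closed form.

\begin{theorem}\label{t110}
If $n\ge12$ and the binary expansion of $n$ begins with $110$, then $a(1,4,n)=a(3,4,n)$.
\end{theorem}

\noindent Table~\ref{tab1} shows the case $n=13$.

\begin{table}[htb]
\caption{The odd dimensions for $n=13$, one for each pair of conjugate partitions}\label{tab1}
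\begin{tabular}{ll}
$a(1,4,13)=16$: & $1,\ 65,\ 429,\ 429,\ 429,\ 1365,\ 5005,\ 9009$.\\[.5ex]
$a(3,4,13)=16$: & $495,\ 1287,\ 3003,\ 3575,\ 6435,\ 7371,\ 11583,\ 15015$.
\end{tabular}
\end{table}

All the values in Khanna's formulas are of polynomial size. This does not persist.

\begin{theorem}\label{size}
If $n\ge1$ has $s$ binary digits equal to $1$, then
\begin{equation}\label{upper}
|\delta(n)|\le 2(75s)^s\sqrt{a(n)}.
\end{equation}
In particular $|\delta(n)|\le a(n)^{1/2+o(1)}$. Conversely, for every $t\ge1$ there is an integer $c$ such that, for $n=2^gc$ and $g\to\infty$,
\[|\delta(n)|\asymp\sqrt{a(n)}\asymp n^{2t}.\]
\end{theorem}

We use the abacus, as in \cite[\S2.7]{JK}. A Maya diagram is a set $D\subset\Z$ which is bounded above and contains all sufficiently negative integers. Its elements are \emph{beads}, and the other integers are \emph{gaps}. The diagram of $\lambda$ is $\M(\lambda)=\{\lambda_i-i:i\ge1\}$. Its $j$th smallest gap is $j-1-\lambda'_j$. A \emph{hook} of length $x-y$ is a bead $x$ together with a gap $y<x$. We write $H$ for the product of the hook lengths, so that $f^\lambda=|\lambda|!/H(\lambda)$. No hook of $\lambda$ is longer than $|\lambda|$.

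To \emph{add an $N$-hook} is to move a bead $h$ to a gap $h+N$. The \emph{leg} of this hook is the number of beads strictly between $h$ and $h+N$. An \emph{$N$-core} has no hook of length $N$, and hence none of length divisible by $N$. The $N$-core of $\lambda$ is obtained by sliding the beads down within each residue class modulo $N$. Finally, $[\text{statement}]$ is $1$ if the statement holds and $0$ otherwise.

In Section~\ref{s2} we derive the recurrence, and in Section~\ref{s3} we truncate it and prove Theorem~\ref{main}. Section~\ref{s4} relates $\delta(n)$ to the BG-rank and contains the proof of Theorem~\ref{t110}. In Section~\ref{s5} we show that $\delta(n)$ is given by polynomials on families of $n$, and we prove Theorem~\ref{size}. Some remaining questions are collected in Section~\ref{s6}.

\section{Hook products and Recurrence relations}\label{s2}

Fix $P=p^e$ and put $G=(\Z/P\Z)^\times$. For a non-zero rational number $x$, let $u(x)\in G$ be the class of $xp^{-v_p(x)}$. The map $u$ is multiplicative. We write $\langle g\rangle$ for the basis element of the group ring $\Z[G]$ that belongs to $g$.

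Let $\lambda^{(k)}$ be the $p^k$-core of a partition $\lambda$ of $n$. Then $\lambda^{(k+1)}$ is obtained from $\lambda^{(k)}$ by adding some number $\alpha_k$ of $p^k$-hooks. We call $(\alpha_0,\alpha_1,\dots)$ the \emph{type} of $\lambda$, and we may omit trailing zeros. Exactly $(n-|\lambda^{(k)}|)/p^k$ hooks of $\lambda$ have length divisible by $p^k$. This gives Macdonald's formula \cite{Mac} in the form
\begin{equation}\label{val}
v_p(f^\lambda)=\sum_{k\ge1}c_k,\qquad c_k=\left\lfloor |\lambda^{(k)}|/p^k\right\rfloor .
\end{equation}
The valuation therefore depends only on the type. It remains to find the distribution of $u(f^\lambda)$ within each type.

A \emph{letter} is a pair $(D,\pi)$, where $D$ is a Maya diagram and $\pi$ is a function from $\Z$ to $\Z/2\Z$. For $K\ge1$ we encode a partition $\mu$ by the word $W_K(\mu)=(D_0,\pi_0)\cdots(D_{K-1},\pi_{K-1})$, where
\[D_t=\{j:t+jK\in\M(\mu)\},\qquad \pi_t(j)=\#\{y\in\M(\mu):y>t+jK\}\bmod2 .\]
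We define three operations on arbitrary words.

\smallskip\noindent\emph{Steps.} Choose a position $t$ and a bead $j$ of $D_t$ such that $j+P$ is a gap. Add this $P$-hook to $D_t$, call the result $D_t'$, and let $\ell'$ be its leg. Add the indicator function of $(j,j+P]$ to $\pi_v$ for all $v<t$, and that of $[j,j+P)$ to $\pi_v$ for all $v\ge t$. The weight of the step is
\begin{equation}\label{weight}
(-1)^{\pi_t(j)-\pi_t(j+P)-\ell'}\,u\!\left(\frac{H(D_t)}{H(D_t')}\right)\in G,
\end{equation}
where $\pi_t$ is taken before the step.

\smallskip\noindent\emph{Moves.} For $b\ge1$, let $E_b(D)$ be the finite set of $pP$-cores that arise from $D$ by adding $b$ hooks of length $P$. For each $D$ and each member of $E_b(D)$, fix one such sequence of additions. An $\alpha$-move consists of a set $F$ of positions and a target in $E_{b_t}(D_t)$ for each $t\in F$, where $\sum_{t\in F}b_t=\alpha$. We carry out the fixed sequences as steps, going through $F$ from left to right. The weight of the move is the product of the weights of its steps.

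\smallskip\noindent\emph{Unfolding.} For $0\le i<p$ put
\[\varphi_i(D,\pi)=\bigl(\{j:pj+i\in D\},\ j\mapsto\pi(pj+i)\bigr),\]
and apply $\varphi_i$ to words letter by letter.

\smallskip
Let $\mathcal A$ be the free associative algebra over $\Z[G]$ on the set of letters. Let $\aug:\mathcal A\to\Z[G]$ be the homomorphism sending every letter to $1$. Define $\Z[G]$-linear operators on $\mathcal A$ by
\[T_\alpha(w)=\sum\langle g\rangle\,\varphi_0(w')\varphi_1(w')\cdots\varphi_{p-1}(w').\]
The sum runs over the $\alpha$-moves on the word $w$, with result $w'$ and weight $g$. These operators do not depend on $n$.

\begin{theorem}\label{recthm}
Let $R\ge e$ and $n=\sum_{k=0}^R\alpha_kp^k$, where the $\alpha_k$ are non-negative integers. For $e\le k\le R+1$ put
\begin{equation}\label{Xk}
X_k=\sum_{\mu\text{ of type }(\alpha_0,\dots,\alpha_{k-1})}\bigl\langle u(H(\mu))^{-1}\bigr\rangle\,W_{p^{k-e}}(\mu).
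\end{equation}
Then
\begin{equation}\label{rec}
X_{k+1}=\bigl\langle(-1)^{p(k-e)\alpha_k}\bigr\rangle\,T_{\alpha_k}(X_k)\qquad(e\le k\le R),
\end{equation}
and
\begin{equation}\label{out}
\sum_{\lambda\text{ of type }(\alpha_0,\dots,\alpha_R)}\langle u(f^\lambda)\rangle=\langle u(n!)\rangle\aug(X_{R+1}).
\end{equation}
\end{theorem}

The proof starts from the effect of one hook on $H$. If every integer below $b$ is a bead of $D$, then Frobenius' formula reads $H(D)=\prod_x(x-b)!/\prod_{x>y}(x-y)$, where $x$ and $y$ run over the beads that are at least $b$. Suppose that $D'$ is obtained by moving $h\ge b$ to $h+N$, with leg $\ell$. Then
\begin{equation}\label{ratio}
\frac{H(D)}{H(D')}=(-1)^\ell\prod_{\substack{y\in D,\ y\ge b\\ y\ne h}}\frac{h+N-y}{h-y}\ \prod_{i=1}^N\frac1{h-b+i}.
\end{equation}

\begin{lemma}\label{local}
Let $k\ge e$, $K=p^{k-e}$ and $N=p^k$. Let $\lambda$ be obtained from $\mu$ by moving the bead $h=t+jK$ to $h+N$, where $0\le t<K$. Then the step $(t,j)$ turns $W_K(\mu)$ into $W_K(\lambda)$, and $u(H(\mu)/H(\lambda))$ is $(-1)^{p(k-e)}$ times its weight.
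\end{lemma}

\begin{proof}
The number of beads above $y$ increases by one if $h\le y<h+N$, and is otherwise unchanged. This is the rule for the $\pi_v$. Also $\pi_t(j)-\pi_t(j+P)$ is the parity of the leg $\ell$.

Use \eqref{ratio} with $b=Kb'$. If $K\nmid x$, then $u(x+N)=u(x)$. Hence only the beads $y=t+iK$ affect $u$ of the first product, and each gives the factor $(j+P-i)/(j-i)$. The multiples of $K$ in the second product are $K(j-b'+i)$ for $1\le i\le P$. By \eqref{ratio} applied to $D_t$, these two groups of factors together give $(-1)^{\ell'}u(H(D_t)/H(D_t'))$.

The remaining numbers $h-b+i$ represent each residue modulo $N$ that is not divisible by $K$ once. For $0\le v<k-e$, those of valuation $v$ take every value of $u$ exactly $p^{k-e-v}$ times. The product of the elements of $G$ is $-1$ for odd $p$ and $\pm1$ for $p=2$. So each $v$ contributes $(-1)^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{recthm}]
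Let $\mu$ occur in $X_k$, and let $K$ and $N$ be as in Lemma~\ref{local}. Then $\mu$ is an $N$-core, so every diagram in $W_K(\mu)$ is a $P$-core. A partition $\lambda$ is a $pN$-core exactly when every diagram in $W_K(\lambda)$ is a $pP$-core. Hence the $\alpha_k$-moves on $W_K(\mu)$ are in bijection with the partitions $\lambda$ of type $(\alpha_0,\dots,\alpha_k)$ whose $N$-core is $\mu$.

By Lemma~\ref{local}, such a move has result $w'=W_K(\lambda)$, and its weight $g$ satisfies $u(H(\mu)/H(\lambda))=(-1)^{p(k-e)\alpha_k}g$. Since $(t+iK)+jpK=t+(pj+i)K$, we have $\varphi_0(w')\cdots\varphi_{p-1}(w')=W_{pK}(\lambda)$. This proves \eqref{rec}, and \eqref{out} follows from the hook length formula.
\end{proof}

\section{Truncation of the recurrence}\label{s3}

As it stands, $X_k$ has one term for every partition. We now show that only a small part of it affects \eqref{out}. Let $I$ be the kernel of $\aug$. The products
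\begin{equation}\label{basis}
(x_1-1)(x_2-1)\cdots(x_l-1),\qquad x_1,\dots,x_l\text{ letters},
\end{equation}
form a basis of $\mathcal A$ over $\Z[G]$, and those with $l\ge d$ span $I^d$. We put $I^d=\mathcal A$ for $d\le0$. Fox's free derivatives \cite{Fox} lower this filtration by one, and our operators behave similarly.

\begin{lemma}\label{filtration}
For all $\alpha$ and $d$ we have $T_\alpha(I^d)\subseteq I^{d-\alpha}$.
\end{lemma}

\begin{proof}
The product \eqref{basis} equals $\sum_J(-1)^{l-|J|}x_J$, where $x_J$ is the subword indexed by $J\subseteq\{1,\dots,l\}$. Apply $T_\alpha$, and collect the terms with a given set $F\subseteq\{1,\dots,l\}$ and given targets. The weight \eqref{weight} involves only the letter at which the step is made. The effect of a step on any other letter depends only on whether that letter stands to its left or to its right. Therefore neither the weight $g$ of the move nor the new letter $x'_t$ at a position $t$ depends on $J$. The collected terms add up to
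\[\langle g\rangle\sum_{J\supseteq F}(-1)^{l-|J|}\prod_{i=0}^{p-1}\prod_{t\in J}(1+z_{i,t}),\qquad z_{i,t}=\varphi_i(x_t')-1\in I,\]
with all products in increasing order. Expand this in the $z_{i,t}$. If a monomial has no factor with second index $t$, for some $t\notin F$, it cancels when $t$ is inserted into or deleted from $J$. Every other monomial has at least $l-|F|\ge l-\alpha$ factors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
All constants below depend only on $P$. We may assume that $n\ge P$. Let $n_0,\dots,n_R$ be the base $p$ digits of $n$, and let $s$ be their sum. The total number of partitions of $n$ is given by Euler's recurrence, so it is enough to treat $r\not\equiv0\pmod P$.

By \eqref{val} we need only the types with $\sum c_k<e$. Since $\alpha_k=n_k+pc_{k+1}-c_k$, there are at most $(R+1)^{e-1}$ of them. Each satisfies
\[\alpha_k<ep,\qquad d:=\sum_k\alpha_k\le s+ep,\qquad |\lambda^{(k)}|<ep^k.\]
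Within one type, the residue of $f^\lambda$ modulo $P$ is determined by $u(f^\lambda)$. So we must evaluate \eqref{out}.

Let $\mu$ occur in $X_k$ and put $K=p^{k-e}$. As $|\mu|<ePK$, each diagram $D_t$ in $W_K(\mu)$ agrees with the set of negative integers outside $[-eP,eP)$. Moreover $\pi_t(j)=0$ for $j\ge eP$, and $\pi_t(j)\equiv1+t+jK$ for $j<-eP$. Thus all the $X_k$ are written in one finite alphabet $\Sigma$, with $|\Sigma|\le2^{4eP+2}$. The initial value $X_e$ has a bounded number of terms.

Put $d_k=\alpha_k+\dots+\alpha_R$. By Lemma~\ref{filtration} and \eqref{rec}, the class of $X_k$ modulo $I^{d_k+1}$ determines that of $X_{k+1}$ modulo $I^{d_{k+1}+1}$. The last of these classes is $\aug(X_{R+1})$. We therefore keep only the coefficients of the products \eqref{basis} with $l\le d_k$ and letters in $\Sigma$. There are at most $(|\Sigma|+1)^d$ such products.

Each of them is a signed sum of at most $2^d$ words. Each word admits $2^{O(d)}$ moves, because there are boundedly many choices at every letter. Each move produces a word of length at most $pd$, which expands into at most $2^{pd}$ products \eqref{basis}. Hence one step of \eqref{rec} costs $2^{O(d)}$ arithmetic operations. By \eqref{Xk}, the integers that we keep are at most $2^nn^d$. Since $d$ and $R$ are $O(\log n)$, the total time is polynomial in $n$.
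\end{proof}

\section{Dimensions modulo 4 and the BG-rank}\label{s4}

From now on $P=4$. We identify $G$ with $\{\pm1\}$ and put $\omega(\lambda)=u(f^\lambda)$. Call $\lambda$ \emph{odd} if $f^\lambda$ is odd, so that $\delta(n)$ is the sum of $\omega$ over the odd partitions of $n$. By \eqref{val}, these partitions are obtained, each exactly once, by adding to the empty partition one hook for each power of $2$ in the binary expansion of $n$, in increasing order. The known evaluations are as follows.

\begin{theorem}[Khanna \cite{Kh1}]\label{khanna}
If $R\ge2$ and $0<m<2^{R-1}$, then $\delta(2^R+m)=4[m\text{ odd}]\,\delta(m)$. If $R\ge3$, then $\delta(2^R+2^{R-1})=0$.
\end{theorem}

Let $N$ be a power of $2$ and let $|\mu|<N$. Following Khanna, put
\[S_N(\mu)=\sum_\lambda\frac{\omega(\lambda)}{\omega(\mu)},\]
where $\lambda$ runs over the partitions obtained by adding an $N$-hook to $\mu$. For odd $\mu$, Khanna evaluated this sum when $|\mu|\le N/2$. The obstacle to going further is that it otherwise depends on the parts of $\mu$. We determine this dependence.

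The BG-rank of Berkovich and Garvan \cite{BG} is the number of odd-indexed odd parts minus the number of even-indexed odd parts:
\begin{equation}\label{bg}
BG(\nu)=\sum_{r\ge1}(-1)^{r-1}[\nu_r\text{ odd}]=\frac12\sum_{r\ge1}\bigl((-1)^{\nu_r-r}-(-1)^r\bigr).
\end{equation}
It is unchanged by conjugation and by adding a hook of even length. In particular $BG(\nu)=[\,|\nu|\text{ odd}\,]$ for every odd partition $\nu$. We also need its tails
\[B_i(\nu)=\sum_{r\ge2\lceil i/2\rceil}(-1)^{r-1}[\nu_r\text{ odd}].\]
Tracking the two kinds of odd parts while the largest parts are deleted is a technique of Berkovich and Uncu \cite{BU}, and rows are taken in pairs in Boulet's work \cite{Bou}. Here $B_{2r-1}=B_{2r}$, and $B_i(\nu)=0$ when $\nu_i=0$. Hence
\begin{equation}\label{pair}
\sum_{i:\ \nu_i>0}(-1)^{i-1}B_i(\nu)=0 .
\end{equation}

\begin{theorem}\label{Sthm}
Let $L\ge2$ be a power of $2$ and let $|\nu|<L$. Then
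\begin{equation}\label{Ssmall}
S_{2L}(\nu)=4BG(\nu).
\end{equation}
Let $\mu$ be obtained from $\nu$ by moving its $i$th largest bead $y$ to its $j$th smallest gap $y+L$. Then $\nu_i=0$ or $\nu_j'=0$, and
\begin{equation}\label{Slarge}
S_{2L}(\mu)=4-4BG(\nu)+8B_i(\nu)+8B_j(\nu').
\end{equation}
\end{theorem}

For odd $\nu$, formula \eqref{Ssmall} is Khanna's. The next lemma is a form of the modular hook recursion of \cite{Kh1}, and we include its short proof. Write $\sigma_\mu(x)=-1$ if $x$ is a bead of $\mu$, and $\sigma_\mu(x)=1$ otherwise.

\begin{lemma}\label{sign}
Let $N=2L\ge2$ be a power of $2$ and let $|\mu|<N$. Let $h_0>\dots>h_{N-1}$ be the largest beads of $\mu$ in the $N$ classes modulo $N$. If $\lambda$ is obtained by moving $h=h_i$ to $h+N$, then the leg is $i$ and
\[\frac{\omega(\lambda)}{\omega(\mu)}=(-1)^{i+[\,|\mu|\ge L\,]}\epsilon_\mu(h),\qquad \epsilon_\mu(h)=-\sigma_\mu(h-L)\sigma_\mu(h+L)\sigma_\mu(h+3L).\]
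If the class of $h$ modulo $L$ contains no gap below a bead, then $\epsilon_\mu(h)=\sigma_\mu(h+L)$. This is always so when $|\mu|<L$.
\end{lemma}

\begin{proof}
The partition $\mu$ is an $N$-core. Every other class has one position in $(h,h+N)$, and that position is a bead exactly when the largest bead of the class exceeds $h$. So the leg is $i$.

Apply $u$ to \eqref{ratio}. In the first product, a bead $y$ gives $1$ if $L\nmid h-y$, and $-1$ if $y\equiv h+L\pmod N$. The factors with $y\equiv h\pmod N$ telescope to $\lfloor(h-b)/N\rfloor+1$, which cancels the multiple of $N$ in the second product. The odd multiple of $L$ there is $(2z+1)L$, where $z$ is the number of integers in $[b,h)$ congruent to $h+L$ modulo $N$. It gives $(-1)^z$. If $h'$ is the largest bead congruent to $h+L$, the number of beads $y\ge b$ in that class is $z+(h'-h+L)/N$. Therefore
\[u(H(\mu)/H(\lambda))=\kappa\,(-1)^{i+(h'-h+L)/N},\qquad\kappa=\prod_{0<x<N,\ x\ne L}u(x).\]
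The numbers $|\mu|+1,\dots,|\mu|+N$ include $N$, and also $L$ or $3L$. So $u(|\lambda|!/|\mu|!)=\kappa(-1)^{[\,|\mu|\ge L\,]}$.

Finally $h'-h\in\{\pm L,\pm3L\}$, since otherwise $\mu$ has a hook of length at least $3L$. In all four cases $(-1)^{(h'-h+L)/N}=\epsilon_\mu(h)$. Under the last hypothesis only $\pm L$ can occur.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sthm}]
Attach the sign $\epsilon(h_k)$ to the midpoint $h_k+L$, and read these signs from the top. We get a word of length $2L$, whose alternating sum we need.

For $\nu$, the midpoints are the largest bead and the smallest gap of each class modulo $L$, and they carry the sign $\sigma_\nu$. They include every integer between the smallest gap and the largest bead of $\nu$, and exactly $L$ of them are beads. The interval $[-L,L)$ has the same two properties. So the word is $\sigma_\nu(L-1),\dots,\sigma_\nu(-L)$, and its alternating sum is $4BG(\nu)$ by \eqref{bg}. This proves \eqref{Ssmall}.

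If $\nu_i$ and $\nu'_j$ were both positive, $\nu$ would have a hook longer than $L$. By conjugation we may assume $\nu_j'=0$, that is, $y+L$ lies above all beads of $\nu$. When we pass to $\mu$, only the two midpoints in the class of $y$ change.

The midpoint $y+L$, with sign $+$, lies in the initial string of plus signs. It is replaced by $y+2L$, which is the largest midpoint and has sign $-$. This changes the alternating sum by $-2$.

The midpoint $y$, with sign $-$, is replaced by $y-L$, with sign $+$. The midpoints below $y-L$ are the numbers $g-L$, where $g$ runs over the $\nu_i$ gaps below $y$. For a word of even length, the alternating sum is $2\sum(-1)^k$, taken over the places $k$ of the plus signs, counted from $0$. Each gap $g<y$ moves from place $L-1-g$ to the preceding place, and the new plus sign stands at place $2L-1-\nu_i$. The alternating sum for $\mu$ is therefore
\[4BG(\nu)-2+4\Gamma-2(-1)^{\nu_i},\qquad\Gamma=\sum_{\text{gaps }g<y}(-1)^g.\]
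Comparing the beads below $y$ with the integers below $-i$, we find
\begin{equation}\label{Gamma}
\Gamma=\sum_{x=-i}^{y-1}(-1)^x+\sum_{r>i}\bigl((-1)^r-(-1)^{\nu_r-r}\bigr)=-2B_i(\nu)-[\nu_i\text{ odd}].
\end{equation}
So the alternating sum is $4BG(\nu)-4-8B_i(\nu)$. As $|\mu|\ge L$, its negative is $S_{2L}(\mu)$.
\end{proof}

Next we add two hooks. Let $M\ge2$ be a power of $2$ and let $|\nu|<2M$. Put
\[V(\nu)=\sum_\mu\frac{\omega(\mu)}{\omega(\nu)}S_{4M}(\mu),\]
where $\mu$ is obtained by adding a $2M$-hook to $\nu$. Every bead $\nu_i-i$ with $\nu_i>0$ can be moved, and the leg is then $i-1$. Let $C(\nu)$ be the sum of $(-1)^{i-1}B_i(\nu)$ over those $i$ with $\nu_i>0$ and $\epsilon_\nu(\nu_i-i)=-1$, where $\epsilon_\nu$ refers to $N=2M$. If $|\nu|<M$, there is no such $i$. Lemma~\ref{sign}, \eqref{Slarge} and \eqref{pair} now give, in all cases,
\begin{equation}\label{V}
V(\nu)=\bigl(4-4BG(\nu)\bigr)S_{2M}(\nu)+16\bigl(C(\nu)+C(\nu')\bigr).
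\end{equation}

\begin{proof}[Proof of Theorem~\ref{t110}]
Write $n=6M+m$, with $M\ge2$ a power of $2$ and $0\le m<M$. For an odd partition $\nu$ of $m$, \eqref{V} and \eqref{Ssmall} give $V(\nu)=16BG(\nu)(1-BG(\nu))=0$. Hence $\delta(n)=\sum_\nu\omega(\nu)V(\nu)=0$.
\end{proof}

When the expansion begins with $1110$, a new statistic survives. Let
\[A(\xi)=\sum_{i\text{ odd}}(-1)^{\xi_i}B_i(\xi).\]

\begin{theorem}\label{t1110}
Let $M\ge4$ be a power of $2$ and let $0\le m<M/2$. Then
\[\delta(7M+m)=32[m\text{ odd}]\,\delta(m)-64\sum_\xi\omega(\xi)A(\xi),\]
where $\xi$ runs over the odd partitions of $m$.
\end{theorem}

\begin{proof}
Fix $\xi$ and write $\beta=BG(\xi)$ and $B_i=B_i(\xi)$. Let $\nu$ be obtained by moving $y=\xi_i-i$ to $x=y+M$. Suppose first that $x$ lies above all beads of $\xi$, so that $\nu_1=x+1$.

By Lemma~\ref{sign}, $\epsilon_\nu(h)=-1$ exactly when $h=x$, or when $h\not\equiv y\pmod M$ and $h+M$ is a bead of $\xi$. In the second case $h$ lies below every gap of $\nu$ and does not count. Hence
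\[C(\nu)=B_1(\nu)=\beta-[y\text{ even}].\]
By conjugation, the gaps of $\nu$ that contribute to $C(\nu')$ are $y$ and the numbers $g+M$, where $g<y$ is a gap of $\xi$. Let $\Gamma=-2B_i-[\xi_i\text{ odd}]$ be the sum \eqref{Gamma} for $\xi$.

The gap $g+M$ has index $j=g+M+2$, and the columns $j,\dots,\nu_1$ of $\nu$ have length $1$. So $B_j(\nu')=-[y\text{ odd}]$, and these gaps together contribute $[y\text{ odd}]\Gamma$.

The gap $y$ has index $j=\xi_i+1$. Let $g_1<g_2<\cdots$ be the gaps of $\nu$, and let $j^*$ be the largest odd number not exceeding $j$. Then
\[B_j(\nu')=\beta-\frac12+\frac12\sum_{t\le j^*}(-1)^{g_t}=\begin{cases}\beta-B_i-[y\text{ odd}]&\text{if $\xi_i$ is even,}\\ \beta-B_i-1&\text{if $\xi_i$ is odd,}\end{cases}\]
and this term is taken with the sign $(-1)^{\xi_i}$. Adding the contributions gives
\[C(\nu)+C(\nu')=(2\beta-1)[\xi_i\text{ even}]-\bigl((-1)^{\xi_i}+2[y\text{ odd}]\bigr)B_i .\]
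We substitute this and $S_{2M}(\nu)=4-4\beta+8B_i$ into \eqref{V}, and use $2[y\text{ odd}]=1+(-1)^{\xi_i+i-1}$. The result is
\[V(\nu)=16\beta^2+16(1-2\beta)\bigl(B_i+[\xi_i\text{ odd}]\bigr)-32[i\text{ odd}](-1)^{\xi_i}B_i.\]
Only the constant $16\beta^2$ remains if $\xi_i=0$. If $x$ does not lie above all beads of $\xi$, the conjugate formula holds.

For $\xi_i>0$ we have $\omega(\nu)/\omega(\xi)=(-1)^{i-1}$. Using \eqref{Ssmall} for the constant term and \eqref{pair} for the others, we obtain
\[\sum_\nu\frac{\omega(\nu)}{\omega(\xi)}V(\nu)=64\beta^3+32(1-2\beta)\beta-32\bigl(A(\xi)+A(\xi')\bigr).\]
Since $\beta=[m\text{ odd}]$, the first two terms add up to $32[m\text{ odd}]$. Multiply by $\omega(\xi)=\omega(\xi')$ and sum over $\xi$.
\end{proof}

Table~\ref{tab2} lists the data for $m=6$. It gives $\delta(7M+6)=-384$ for all powers of two $M\ge16$.

\begin{table}[htb]
\caption{The odd partitions of $6$}\label{tab2}
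\begin{tabular}{c|cccccccc}
$\xi$&$(6)$&$(5,1)$&$(4,2)$&$(3,3)$&$(2^3)$&$(2^2,1^2)$&$(2,1^4)$&$(1^6)$\\ \hline
$f^\xi$&1&5&9&5&5&9&5&1\\
$A(\xi)$&0&1&0&1&0&1&0&3
\end{tabular}
\end{table}

\section{Further Observations on the size of $\delta(n)$}\label{s5}

We begin with the upper bound, which comes from a sign-reversing involution.

\begin{proof}[Proof of \eqref{upper}]
Let $n=N_1+\dots+N_s$ with increasing powers of $2$. Record an odd partition as $(h_1,\dots,h_s)$, where the $j$th hook moves $h_j$ to $h_j+N_j$. Then $-2N_j<h_j<N_j$. By Lemma~\ref{sign}, $\omega$ is the product of the factors $(-1)^{\ell_j}\epsilon(h_j)$ with $N_j\ge2$, up to a sign depending only on $n$. Here $\ell_j$ is the leg.

The \emph{sites} of $j$ are the five numbers $h_j+cN_j/2$ with $-1\le c\le3$, or the two numbers $h_j,h_j+1$ if $N_j=1$. Divide $\Z$ into the pairs $\{2z,2z+1\}$. Call $j$ \emph{free} if $N_j\ge4$ and no pair contains both a site of $j$ and a site of another index.

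Let $j$ be the least free index, and replace $h_j$ by the other member of its pair. Every site of $j$ stays within its pair, so the set of free indices is preserved. The diagram before the $i$th hook is obtained from the set of negative integers by switching the positions $h_l$ and $h_l+N_l$ for each $l<i$. It follows that every site of every index $i$ keeps its status as a bead or a gap in that diagram. Thus the new sequence is again admissible, with the same factors $\epsilon$.

Modulo $2$, the leg $\ell_i$ is the number of negative integers in $(h_i,h_i+N_i)$ plus the number of earlier switches in this interval. The second number does not change. The first changes only for $i=j$, where it equals $-h_j-1$ because $h_j<0\le h_j+N_j$. So $\omega$ changes sign, and $|\delta(n)|$ is at most the number of sequences without a free index.

For such a sequence, join two indices if they have sites at distance at most $1$. An isolated index has $N_j\le2$. In each component choose a spanning tree, rooted at the least index. The product of the $N_j$ over the roots is then at most $\sqrt{2a(n)}$. A root has fewer than $3N_j$ possible values of $h_j$. Every other $h_j$ is determined by its parent and one of at most $5\cdot5\cdot3$ differences. There are therefore at most $(3+75(s-1))^s\sqrt{2a(n)}$ sequences.
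\end{proof}

Since $a(n)\ge2^{s(s-1)/2}$ and $a(n)>n/2$, the factor $2(75s)^s$ is $a(n)^{o(1)}$. For the lower bound we need another consequence of Lemma~\ref{filtration}.

\begin{theorem}\label{poly}
Fix binary words $w_0,\dots,w_t$, and let $n$ have the binary expansion $w_t0^{g_t}\cdots w_10^{g_1}w_0$. For $g_1,\dots,g_t\ge3$, the number $\delta(n)$ is a polynomial in $2^{g_1},\dots,2^{g_t}$ with rational coefficients.
\end{theorem}

\begin{proof}
Let $s$ be the number of ones. By interpolation, it is enough to vary one $g=g_i$ and to obtain a polynomial in $2^g$ of degree at most $s$. We apply Theorem~\ref{recthm} with $P=4$, taking the binary digits as the $\alpha_k$. The sign in \eqref{rec} is then trivial.

The number $u(n!)$ is the product, over $k\ge0$, of the odd integers up to $\lfloor n/2^k\rfloor$, taken modulo $4$. The $k$th factor depends only on three consecutive digits of $n$, and it is $1$ for the digits $000$. So $u(n!)$ does not depend on $g$.

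Suppose that $k_0$ digits follow the block $0^g$. Put $b=2^{k_0}$, $k=k_0+g$ and $K=2^{k-2}\ge2b$. The partitions $\mu$ in $X_k$ and their coefficients do not depend on $g$, and $|\mu|<b$. The first $b$ and the last $b$ letters of $W_K(\mu)$ do not depend on $g$ either. The letters between them form a word $Z^{K/2-b}$, where $Z$ is a fixed word of length two. Now
\[Z^{K/2-b}\equiv\sum_{l=0}^s\binom{K/2-b}{l}(Z-1)^l\pmod{I^{s+1}}.\]
The operators that remain to be applied do not depend on $g$, and by Lemma~\ref{filtration} their composite maps $I^{s+1}$ into $I$. The claim follows from \eqref{out}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{size}]
We claim that, for fixed $n'\ge0$ and powers of two $m\to\infty$,
\begin{equation}\label{lead}
\delta(29m+n')=-4m^2\delta(n')+O(m).
\end{equation}
Let $\nu$ be an odd partition of $n'$, and let $\xi$ be one of the $m$ partitions obtained by adding an $m$-hook. Since $\xi$ has $O(1)$ distinct parts, $B_i(\xi)=O(1)$ and $A(\xi)=O(m)$.

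With $O(1)$ exceptions, the hook moves a bead $-b-1$ with $n'\le b<m-n'$. Then $\xi$ has $b+1$ non-zero parts, of which all but $O(1)$ are equal to $1$. Hence $A(\xi)=[b\text{ odd}]\,b/2+O(1)$. By Lemma~\ref{sign}, again with $O(1)$ exceptions, $\omega(\xi)/\omega(\nu)$ is $(-1)^b$ for $b<m/2$ and $(-1)^{b+1}$ for $b\ge m/2$. It follows that
\[\sum_\xi\frac{\omega(\xi)}{\omega(\nu)}A(\xi)=\frac{m^2}{16}+O(m).\]
Also $\delta(m+n')=O(1)$ by \eqref{Ssmall}. Theorem~\ref{t1110} with $M=4m$ now gives \eqref{lead}.

In Theorem~\ref{poly}, let $w_0$ be empty and let $w_1=\dots=w_t=11101$, the expansion of $29$. Write $\delta(n)=Q_t(y_1,\dots,y_t)$ with $y_i=2^{g_i}$, and put $Q_0=1$. By \eqref{lead}, the coefficient of $y_t^2$ in $Q_t$ is
\[-4\cdot2^{10(t-1)}(y_1\cdots y_{t-1})^2\,Q_{t-1}.\]
By induction, $Q_t$ has degree at least $2t$ in $y_1$. Fix $g_2,\dots,g_t\ge3$ so that the leading coefficient in $y_1$ does not vanish. Then $n=2^{g_1}c$ with $c$ fixed, and $|\delta(n)|\gg n^{2t}$ for large $g_1$. As $c$ has $4t$ binary digits equal to $1$, we have $a(n)\asymp n^{4t}$, and \eqref{upper} gives the matching upper bound.
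\end{proof}

A $2$-regular integer sequence has polynomial growth \cite{AS}. Thus $\delta$ is not $2$-regular. In other words, Theorem~\ref{khanna} cannot be completed to a finite linear system with constant coefficients that reads the binary digits of $n$.

\section{Outlook}\label{s6}

For general $n$ our answer is a recurrence and not a closed form, and the exponent in its running time is large. It would be interesting to know whether $\delta(n)$ can be computed in time polynomial in $\log n$. A first step would be to find the analogues of Theorem~\ref{t1110} for longer initial strings of ones.

The proof of Theorem~\ref{main} follows the tower of cores for a single prime. We do not know a polynomial-time formula for $a(r,6,n)$.

\end{document}
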